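\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Res}{\mathsf R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{Optimal Stability for Locating Point Sources in Subdiffusion\\ from A Posteriori Internal Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

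\begin{abstract}
We study the recovery of point sources, their time-dependent strengths and the initial condition of a subdiffusion equation from an observation on a small subdomain during a short final time interval. We turn the known uniqueness theorem into a stability estimate, valid in every dimension $d\ge2$ and for square integrable strengths and initial data. For the order $\alpha\in(0,1)$ and the noise level $\delta$, the locations are determined up to $\exp(-c|\log\delta|^\alpha\log|\log\delta|)$, unless a strength lies in an explicit finite-dimensional space. This modulus is optimal up to the value of $c$. The strengths and the initial condition are logarithmically stable, and no better. When the initial condition is known, the locations are H\"older stable. They are then Lipschitz stable for rational $\alpha$ and locally smooth coefficients, but in general not for irrational $\alpha$.\\
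\textbf{Keywords}: subdiffusion, point source identification, optimal stability, a posteriori measurement
\end{abstract}

\section{Introduction}

This work concerns the stability of an inverse point source problem for subdiffusion. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with a $C^2$ boundary, and let
\[
\mathcal Au=-\nabla\cdot(a\nabla u)+b\cdot\nabla u+qu .
\]
Here $a\in C^2(\overline\Omega;\R^{d\times d})$ is symmetric and uniformly elliptic, $b\in C^1(\overline\Omega;\R^d)$ and $q\in L^\infty(\Omega;\R)$. Fix a positive weight $\rho\in C^2(\overline\Omega)$, $\alpha\in(0,1)$ and $T>0$. We write $I^\alpha$ for the Riemann--Liouville integral and $\partial_t^\alpha u=\partial_tI^{1-\alpha}(u-u_0)$ for the Caputo derivative. Consider the initial boundary value problem
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
\rho\,\partial_t^\alpha u+\mathcal Au&=\sum_{k=1}^N\lambda_k(t)\delta_{x_k},&&\text{in }\Omega\times(0,T),\\
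u&=0,&&\text{on }\partial\Omega\times(0,T),\\
u&=u_0,&&\text{in }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
Given a nonempty open set $\omega\subset\Omega$ and $\epsilon\in(0,T)$, the inverse problem is to recover the \emph{configuration} $S=(u_0,\{(x_k,\lambda_k)\}_{k=1}^N)$ from $u|_{\omega\times(T-\epsilon,T)}$. It models the search for the origin of a pollutant when monitoring begins late and the earlier contamination is unknown.

Huang, Jin, Kian, Sadaka and Zhou \cite[Theorem 1.1]{HJKSZ} proved uniqueness for this problem. They assume that $d\in\{2,3\}$, that $a$ and $\rho$ are smooth, that $0\le q\in C^1$, that $u_0\in H^1_0(\Omega)$, that the strengths belong to the fractional Sobolev space $H_\alpha(0,T)$, and that $\omega$ contains no source. They list stability as an open question.

To answer it, we need a priori bounds. For $\sigma\in(0,1)$, let $\mathcal S_\sigma$ be the set of configurations such that
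\begin{gather*}
\|u_0\|_{L^2(\Omega)}\le\sigma^{-1},\qquad \|\lambda_k\|_{L^2(0,T)}\le\sigma^{-1},\qquad \|\lambda_k\|_{H^{-1}(0,T)}\ge\sigma,\\
\dist(x_k,\partial\Omega)\ge\sigma,\qquad |x_k-x_l|\ge\sigma\quad(k\ne l).
\end{gather*}
A special role is played by the finite-dimensional space
\[
\mathcal N=\operatorname{span}\{t^{-j\alpha}:\ j\in\mathbb N,\ j\alpha<\tfrac12\}\subset L^2(0,T).
\]
It is trivial for $\alpha\ge\frac12$, and it never contains a nonzero bounded function. Let $\mathcal S^*_\sigma$ consist of those $S\in\mathcal S_\sigma$ with $\dist_{H^{-1}(0,T)}(\lambda_k,\mathcal N)\ge\sigma$ for all $k$. For two configurations $S^j=(u_0^j,\{(x_k^j,\lambda_k^j)\}_{k=1}^{N_j})$ with solutions $u_j$, $j=1,2$, we consider the condition
\begin{equation}\label{data}
\|u_1-u_2\|_{L^1(\omega\times(T-\epsilon,T))}\le\delta .
\end{equation}
Our main result is the following.

\begin{theorem}\label{t1}
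For every $\sigma\in(0,1)$ there exist $\delta_0,C,c,\gamma,\theta>0$ with the following property. Let $S^1,S^2\in\mathcal S_\sigma$ satisfy \eqref{data} with $0<\delta\le\delta_0$. Then $N_1=N_2$ and, after relabelling the sources of $S^2$, the number $h=\max_k|x_k^1-x_k^2|$ satisfies:
\begin{itemize}
\item[\rm(i)] $h+\max_k\|\lambda_k^1-\lambda_k^2\|_{H^{-1}(0,T)}+\|u_0^1-u_0^2\|_{H^{-1}(\Omega)}\le C|\log\delta|^{-\gamma}$;
\item[\rm(ii)] $h\le\exp\big(-c|\log\delta|^\alpha\log|\log\delta|\big)$, provided that $S^1\in\mathcal S_\sigma^*$;
\item[\rm(iii)] $h\le C\big(\delta^\theta+\|u_0^1-u_0^2\|_{H^{-1}(\Omega)}\big)$.
\end{itemize}
\end{theorem}

Any two configurations with distinct locations and nonzero strengths lie in some $\mathcal S_\sigma$. Letting $\delta\to0$ in (i) therefore gives the theorem of \cite{HJKSZ}, now for all $d\ge2$, $\lambda_k\in L^2(0,T)$ and $u_0\in L^2(\Omega)$, and for arbitrary $\omega$. Under an additional $H^s$ bound with $s>0$, interpolation gives (i) with $L^2$ norms and a smaller $\gamma$.

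One might expect the locations, being finitely many parameters, to be Lipschitz or at least H\"older stable. This is false for every $\alpha$ and every operator $\mathcal A$: the modulus in (ii) is the correct one.

\begin{theorem}\label{t2}
Let $x\in\Omega\setminus\overline\omega$. In each case below there are $\sigma,C>0$ such that, for all small $\delta>0$, there exist $S^1,S^2\in\mathcal S_\sigma$ satisfying \eqref{data}, with $N_1=N_2=1$, $x_1^1=x$, $\|u_0^j\|_{H^1_0(\Omega)}\le1$ and the stated property.
\begin{itemize}
\item[\rm(i)] $\lambda_1^1=\lambda_1^2$ and $|x_1^1-x_1^2|\ge\exp(-C|\log\delta|^\alpha\log|\log\delta|)$.
\item[\rm(ii)] $x_1^1=x_1^2$, and both $\|\lambda_1^1-\lambda_1^2\|_{H^{-1}}$ and $\|u_0^1-u_0^2\|_{H^{-1}}$ are at least $|\log\delta|^{-C}$.
\item[\rm(iii)] For a prescribed $\lambda\in\mathcal N\setminus\{0\}$: $\lambda_1^1=\lambda_1^2=\lambda$ and $|x_1^1-x_1^2|\ge|\log\delta|^{-C}$.
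\end{itemize}
In {\rm(i)} and {\rm(ii)} one can take $S^1,S^2\in\mathcal S_\sigma^*$, with $\|\lambda_1^j\|_{W^{1,\infty}(0,T)}\le C$ and $\lambda_1^j(0)=0$.
\end{theorem}

If the initial condition is known, Theorem \ref{t1}(iii) gives H\"older stability. Whether it can be improved to Lipschitz stability depends on the arithmetic of $\alpha$.

\begin{theorem}\label{t3}
\begin{itemize}
\item[\rm(i)] Let $\alpha$ be rational, and let $a,b,q,\rho$ be $C^\infty$ in $\omega$. If $u_0^1=u_0^2$ in Theorem \ref{t1}, then $h\le C\delta$.
\item[\rm(ii)] Let $\alpha$ be irrational and $b=0$. Suppose that the Dirichlet eigenvalues of $\rho^{-1}\mathcal A$ are simple and that no eigenfunction vanishes at $x\in\Omega$. Let $0\ne\lambda\in C_0^\infty(0,T)$. Then there are single sources $(x^j,\lambda^j)\to(x,\lambda)$ in $\Omega\times H^1_0(0,T)$, with $x^j\ne x$, whose solutions with zero initial condition satisfy $\|u^j-u\|_{L^1(\omega\times(T-\epsilon,T))}=o(|x^j-x|)$.
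\end{itemize}
\end{theorem}

In the smooth setting, the spectral hypothesis in (ii) holds for generic $q$ \cite{Uh} and almost every $x$.

The use of a posteriori data rests on the memory effect of fractional derivatives, see Kinash and Janno \cite{KJ}. It has led to several uniqueness theorems for inverse source problems \cite{JK,HJKSZ,YLL,Ja,CJKL}. Logarithmic stability for distributed sources and initial states in subdiffusion was obtained in \cite{KST}. For point sources, the closest stability results that we know concern classical diffusion. Huang, Jin, Kian and Triki \cite{HJKT} proved Lipschitz estimates for one location, logarithmic estimates for its strength, and H\"older estimates for several locations in the plane. L\"u and Wang \cite{LW} obtained Lipschitz estimates for several locations, and also treated stochastic sources. Both works use boundary data over the whole time interval and assume that the sources are switched off before the final time. They rely on explicit adjoint solutions; in \cite{LW} the coefficients are constant and $u_0$ is known. In our setting the coefficients vary, the sources may stay active, $u_0$ is unknown and the early data are missing.

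As in \cite{HJKSZ}, we first transport information from $(T-\epsilon,T)$ to $(0,T)$, and Lemma \ref{lem:memory} is a quantitative form of that step. We do not use the unique continuation theorem of \cite{LN}, on which \cite{HJKSZ} relies. Instead we build adjoint solutions that are entire of order $\frac12$ in the spectral parameter. They reduce the inverse problem to a question about one entire function, settled in Lemma \ref{lem:rigid}. The dyadic iteration and the added elliptic variable in Section \ref{ssec:adj} follow ideas of Lebeau and Robbiano \cite{LR}. The monodromy argument for irrational orders in Theorem \ref{t3}(ii) is in the spirit of \cite{JK,CJKL}, and the resulting density property is akin to that of \cite{Bu}.

Section \ref{sec:direct} treats the direct problem and the adjoint solutions, and Section \ref{sec:proof} contains the proofs of the three theorems. The letters $C$ and $c$ stand for positive constants that may vary from line to line. They depend only on $\sigma$ and on the fixed data $\alpha,\Omega,\omega,T,\epsilon,\rho,\mathcal A$.

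\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Weak solutions}

Fix $r\in(1,\frac d{d-1})$, so that the conjugate exponent satisfies $r'>d$. We use the bilinear pairing $\la f,g\ra=\int_\Omega\rho fg\d x$. Set $A=\rho^{-1}\mathcal A$ and $\cB=\rho^{-1}\mathcal A^*$, where $\mathcal A^*$ is the formal adjoint, and let
\[
\cD=W^{2,r'}(\Omega)\cap W_0^{1,r'}(\Omega)\subset C^{1,1-d/r'}(\overline\Omega).
\]
By \cite[Theorem 3.1.3]{Lu}, there is $z_0\ge1$ such that $\cB+z:\cD\to L^{r'}(\Omega)$ is invertible for $\Re z\ge z_0$, and
\begin{equation}\label{res}
\|(\cB+z)^{-1}f\|_{W^{j,r'}}\le C|z|^{j/2-1}\|f\|_{L^{r'}},\qquad j=0,1,2 .
\end{equation}
The same holds for $A$, and in the other Lebesgue spaces that we use. Let $\Res(z):\cD'\to L^r(\Omega)$ be the transpose of $(\cB+z)^{-1}$. It extends the resolvent $(A+z)^{-1}$, and
\[
\|\Res(z)\|_{\cD'\to L^r}\le C,\qquad\|\Res(z)\delta_y\|_{L^r}\le C|z|^{-1/2},
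\]
where $\delta_y(\phi)=\phi(y)$. By Sobolev embedding, there is $k_0\in\mathbb N$ such that $\Res(z_0)^{k_0}:\cD'\to H_0^1(\Omega)$ is bounded. We also use the standard local $L^s$ estimates \cite[Chapter 9]{GT}. For $A+z$ and $\cB+z$, their constants grow at most polynomially in $|z|$ and in the inverse radius.

\begin{lemma}\label{lem:off}
If $\Re z\ge z_0$, $y\in\Omega$ and $f=0$ in $B(y,\eta)$, then $|[(\cB+z)^{-1}f](y)|\le Ce^{-c\eta|z|^{1/2}}\|f\|_{L^{r'}}$.
\end{lemma}
\begin{proof}
Split $f$ into $2d$ pieces, each supported in a half-space $\{e\cdot(x-y)\le-\eta/\sqrt d\}$ with $|e|=1$. Let $w(x)=\exp(c|z|^{1/2}e\cdot(x-y))$. By \eqref{res}, the operator $(w\cB w^{-1}-\cB)(\cB+z)^{-1}$ has norm at most $\frac12$ on $L^{r'}$ when $c$ is small. Hence $\|w(\cB+z)^{-1}f\|_{\cD}\le C\|wf\|_{L^{r'}}$. Evaluate at $y$.
\end{proof}

\begin{defn}\label{def}
A function $u\in L^1(0,T;L^r(\Omega))$ solves \eqref{ibvp} if, for every $\phi\in\cD$,
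\begin{equation}\label{weak}
\la u-u_0,\phi\ra+I^\alpha\la u,\cB\phi\ra=\sum_k\phi(x_k)I^\alpha\lambda_k\quad\text{a.e. in }(0,T).
\end{equation}
\end{defn}

The solutions in the transposition sense of \cite{HJKSZ} satisfy \eqref{weak}, as one sees by testing with $\phi(x)I^\alpha g(t)$, $g\in L^2(0,T)$. Fix $\vartheta\in(\frac\pi2,\pi)$ with $\alpha\vartheta<\frac\pi2$. Take $p_0\ge2$ so large that $\Re p^\alpha\ge z_0$ on, and to the right of, the upward oriented contour $\mathcal C=\{p_0-1+se^{\pm i\vartheta}:s\ge0\}$. Define
\[
\cE(t)=\frac1{2\pi i}\int_{\mathcal C}e^{pt}\Res(p^\alpha)\d p,\qquad
\mathcal F(t)=\frac1{2\pi i}\int_{\mathcal C}e^{pt}p^{\alpha-1}\Res(p^\alpha)\d p .
\]
These operators are holomorphic in $t$ in a sector around $(0,\infty)$. Strengths are extended by zero for $t>T$, and a hat denotes the Laplace transform. We recall the following fact \cite[Chapter 4, Lemma 1.1]{Pa}:
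\begin{equation}\label{lap}
\text{if $g\in L^1(0,T)$ and $\widehat g(p)=O(e^{-T'p})$ as $p\to+\infty$ for every $T'<T$, then $g=0$.}
\end{equation}

\begin{proposition}\label{p1}
For $u_0\in L^2(\Omega)$ and $\lambda_k\in L^2(0,T)$, the unique solution of \eqref{ibvp} is $u=\mathcal Fu_0+\sum_k\lambda_k*\cE\delta_{x_k}$. This formula extends $u$ to $t>0$, and
\begin{gather}
\int_0^\infty e^{-p_0t}\|u(t)\|_{L^r}\d t\le C\Big(\|u_0\|_{L^2}+\sum_k\|\lambda_k\|_{L^2}\Big),\label{apriori}\\
\widehat u(p)=\Res(p^\alpha)\Big(p^{\alpha-1}u_0+\sum_k\widehat\lambda_k(p)\delta_{x_k}\Big),\qquad\Re p\ge p_0.\label{uhat}
\end{gather}
\end{proposition}
\begin{proof}
The resolvent bounds give $\|\cE(t)\delta_y\|_{L^r}\le Ct^{\alpha/2-1}e^{(p_0-1)t}$ and $\|\mathcal F(t)\|_{L^r\to L^r}\le Ce^{(p_0-1)t}$. This yields \eqref{apriori} and \eqref{uhat}, and \eqref{uhat} is the Laplace transform of \eqref{weak}. For uniqueness, extend a solution with zero data by zero. The left side of \eqref{weak} is then supported in $[T,\infty)$, so $|\la\widehat u(p),(\cB+p^\alpha)\phi\ra|\le Cp^\alpha e^{-Tp}\|\phi\|_{\cD}$ for large $p$. Now \eqref{res} and \eqref{lap} give $u=0$.
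\end{proof}

\subsection{Entire families of adjoint solutions}\label{ssec:adj}

Let $S^1,S^2\in\mathcal S_\sigma$, and let $X$ be the set of all their source points. Its cardinality is at most $C$. Call $x=x_k^1$ and $x'=x_l^2$ a \emph{pair} if $|x-x'|<\sigma/4$. Each point belongs to at most one pair. For a pair, we write
\[
\lambda_k^1\delta_x-\lambda_l^2\delta_{x'}=(\lambda_k^1-\lambda_l^2)\,\delta_{x'}+|x-x'|\lambda_k^1\,\frac{\delta_x-\delta_{x'}}{|x-x'|},
\]
and omit the last term if $x=x'$. Unpaired sources are left as they are. The difference of the two source terms then has the form
\begin{equation}\label{split}
\sum_{i=1}^J\mu_i(t)\,\ell_i,\qquad J\le C,\quad\|\mu_i\|_{L^2(0,T)}\le C,\quad\|\ell_i\|_{\cD'}\le C,
\end{equation}
where each $\ell_i$ is a Dirac mass or a difference quotient. Multiplying affine functions by cutoffs, we find $\zeta_i\in C_0^\infty(\Omega)$ with $\ell_j(\zeta_i)=\delta_{ij}$ and $\|\zeta_i\|_{C^2}\le C$.

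Among sufficiently many fixed disjoint balls in $\omega$, one avoids $X$. We may thus take concentric balls $\omega_0\Subset\omega_1\Subset\omega_2\Subset\omega$, from a fixed finite list, with $\overline{\omega_2}\cap X=\emptyset$. Fix $\chi\in C_0^\infty(\omega_1)$ equal to $1$ near $\overline{\omega_0}$. Let $\mathcal V$ be the subspace of $W^{1,r'}(\Omega)$ of functions supported in $\overline{\omega_1}$. A \emph{family of size $M$ for $f$} consists of entire maps $\phi:\C\to\cD$ and $\psi:\C\to\mathcal V$ such that
\[
(\cB+z)\phi(z)=f+\psi(z),\qquad\|\phi(z)\|_{\cD}+\|\psi(z)\|_{\mathcal V}\le Me^{C|z|^{1/2}} .
\]

\begin{lemma}\label{lem:entire}
Every $f\in W^{1,r'}(\Omega)$ admits a family of size $C\|f\|_{W^{1,r'}}$.
\end{lemma}
\begin{proof}
We use the null controllability of parabolic equations \cite{FI} (see also \cite{ABGT}). For $0<t_0\le1$ and $y_0\in L^2(\Omega)$, there is a control $g$ supported in $\overline{\omega_0}\times[0,t_0]$ such that the Dirichlet solution of $y'+\cB y=g$, $y(0)=y_0$, satisfies
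\[
y(t_0)=0,\qquad\|g\|_{L^2}+\sup_t\|y(t)\|_{L^2}\le Ce^{C/t_0}\|y_0\|_{L^2}.
\]
Put $f_0=f$. For $m=1,2,4,\dots$, apply this with $t_0=1/m$ and $y_0=f_{m-1}$, and set
\[
f_{m+i}=\int_0^{1/m}\frac{t^i}{i!}\,y(t)\d t,\qquad g_{m+i}=\int_0^{1/m}\frac{t^i}{i!}\,g(t)\d t,\qquad0\le i<m .
\]
Integration by parts gives $f_j\in H^2\cap H_0^1$ and $\cB f_j=f_{j-1}+g_j$ for all $j\ge1$. Since $m^i/i!\le e^m$,
\[
\|f_{m+i}\|_{L^2}+\|g_{m+i}\|_{L^2}\le C_1^m\,m^{-2(i+1)}\|f_{m-1}\|_{L^2}
\]
for some $C_1\ge1$. By induction, $\|f_{m-1}\|_{L^2}\le(16C_1)^mm^{-2m}\|f\|_{L^2}$. Hence $\|f_j\|_{L^2}+\|g_j\|_{L^2}\le C^jj^{-2j}\|f\|_{L^2}$ for all $j\ge1$.

It follows that $\tilde\phi(z)=\sum_{j\ge1}(-z)^{j-1}f_j$ is entire, that $\|\tilde\phi(z)\|_{H^2}\le Ce^{C|z|^{1/2}}\|f\|_{L^2}$, and that $(\cB+z)\tilde\phi(z)=f$ outside $\overline{\omega_0}$. By local regularity, $\phi=(1-\chi)\tilde\phi$ and $\psi=-\chi f-[\cB,\chi]\tilde\phi$ form the required family.
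\end{proof}

\begin{proposition}\label{p2}
For every $z_*\in\C$ there are families $(\phi_i,\psi_i)$, $1\le i\le J$, for $f=0$, of size $\exp(C(1+|z_*|)^C)$, such that $\ell_j(\phi_i(z_*))=\delta_{ij}$.
\end{proposition}
\begin{proof}
\textbf{Step 1:} We prove an a priori estimate. Let $z\in\C$, $v\in L^r(\Omega)$, $f\in L^2(\Omega)$ and $\xi\in\C^J$ satisfy
\begin{equation}\label{veq}
\la v,(\cB+z)\phi\ra=\la f,\phi\ra+\sum_i\xi_i\ell_i(\phi),\qquad\phi\in\cD .
\end{equation}
Set $E=\|v\|_{L^r(\Omega)}+\|f\|_{L^2}$ and $E_0=\|v\|_{L^r(\omega_0)}+\|f\|_{L^2}$. We claim that
\begin{equation}\label{hautus}
|\xi|+E\le\exp(C(1+|z|)^C)\,E_0 .
\end{equation}
Test \eqref{veq} with the $\zeta_i$, and then write $v=\Res(z_0)((z_0-z)v+f+\sum_i\xi_i\ell_i)$. This gives
\begin{equation}\label{L1}
|\xi|+E\le C(1+|z|)\|v\|_{L^1(\Omega)}+C\|f\|_{L^2}.
\end{equation}

By interior regularity, $V(x,y)=e^{iy\sqrt z}v(x)$ is an $H^2_{\rm loc}$ solution of $(A-\partial_y^2)V=F:=e^{iy\sqrt z}f$ in $(\Omega\setminus X)\times\R$. The three-ball inequality \cite{Br,ARRV} gives $\Lambda>2$ and $\theta_0\in(0,1)$ such that, for small concentric balls in this set,
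\[
\|V\|_{L^2(B_{2s})}\le C\big(\|V\|_{L^2(B_s)}+\|F\|_{L^2(B_{\Lambda s})}\big)^{\theta_0}\big(\|V\|_{L^2(B_{\Lambda s})}+\|F\|_{L^2(B_{\Lambda s})}\big)^{1-\theta_0}.
\]
Let $\Omega_\eta=\{x\in\Omega:\dist(x,X\cup\partial\Omega)>\eta\}$. Each $x\in\Omega_\eta$ is reached from a fixed ball in $\omega_0$ by a chain of at most $C\log(2/\eta)$ balls $B(y_i,s_i)$ with
\[
s_i\ge c\eta,\qquad B(y_{i+1},s_{i+1})\subset B(y_i,2s_i),\qquad B(y_i,2\Lambda s_i)\subset\Omega\setminus X .
\]
Indeed, near $\partial\Omega$ one follows the inner normal. Near $X$, at most two source points lie within distance $\sigma/2$ of $x$. Since $d\ge2$, some ray from $x$ makes an angle of at least $\pi/2$ with the directions to both, and one follows this ray.

We iterate the three-ball inequality along the chain, bound the outer norms by the local estimates, and cover $\Omega_\eta$. On $\Omega\setminus\Omega_\eta$, which has measure at most $C\eta$, we use H\"older's inequality. The result is
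\[
\|v\|_{L^1(\Omega)}\le C\eta^{-C}e^{C|z|^{1/2}}E\,(E_0/E)^{c\eta^C}+C\eta^{1/r'}E .
\]
Insert this into \eqref{L1} with $\eta=c(1+|z|)^{-r'}$. The last term is absorbed, and \eqref{hautus} follows.

\smallskip\noindent\textbf{Step 2:} We dualize. Estimate \eqref{hautus} remains true if $f\in L^2$ is replaced by $f\in\cD'$, with the $\cD'$ norm. To see this, subtract $\sum_{j<k_0}(z_0-z)^j\Res(z_0)^{j+1}f$ from $v$, which replaces $f$ by $(z_0-z)^{k_0}\Res(z_0)^{k_0}f\in L^2$. In this form, the estimate bounds from below the transpose of
\[
\cD\times L^{r'}(\omega_0)\ni(\phi,g)\longmapsto\big((\cB+z_*)\phi-g,\ (-\ell_j(\phi))_j\big)\in L^{r'}(\Omega)\times\C^J .
\]
So this map is onto, with the corresponding bound for preimages. Multiplying suitable preimages by $1-\chi$, we obtain $\phi_i^*\in\cD$ with $\ell_j(\phi_i^*)=\delta_{ij}$ and $\psi_i^*:=(\cB+z_*)\phi_i^*\in\mathcal V$. Their norms are at most $\exp(C(1+|z_*|)^C)$. Finally, let $(\phi,\psi)$ be the family for $\phi_i^*$ from Lemma \ref{lem:entire}, and put
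\[
\phi_i(z)=\phi_i^*-(z-z_*)\phi(z),\qquad\psi_i(z)=\psi_i^*-(z-z_*)\psi(z).\qedhere
\]
\end{proof}

\section{The proofs of the main theorems}\label{sec:proof}

We write $T_0=T-\epsilon$ and $\tau=\alpha/(2-\alpha)\in(\frac\alpha2,1)$. For two configurations, we set $u=u_1-u_2$ and $u_0=u_0^1-u_0^2$.

\subsection{Reduction to entire functions}

\begin{lemma}\label{lem:memory}
Let $k,g\in L^1(0,T)$ and $k_*\in\C$ satisfy $k-k_*=I^\alpha g$ and $|k_*|+\|k\|_{L^1}+\|g\|_{L^1}\le1$. If $\|k\|_{L^1(T_0,T)}+\|g\|_{L^1(T_0,T)}\le\delta\le1$, then
\[
\Big|\int_0^Te^{-pt}k(t)\d t\Big|\le C\delta^{\theta_1}e^{T|p|},\qquad p\in\C,
\]
where $\theta_1\in(0,1)$ depends only on $T$ and $\epsilon$.
\end{lemma}
\begin{proof}
Let $\Phi(\zeta)=\int_0^{T_0}(\zeta-s)^{-\alpha}k(s)\d s-k_*\zeta^{1-\alpha}/(1-\alpha)$. For $T_0<t<T$, we have
\[
\Phi(t)=\Gamma(1-\alpha)\int_0^tg(s)\d s-\int_{T_0}^t(t-s)^{-\alpha}k(s)\d s .
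\]
So $\Phi$ is within $C\delta$ of a constant in $L^1(T_0,T)$. It is bounded in $C^2$ on the middle third of this interval, and hence $|\Phi'|\le C\delta^{1/3}$ there. The function
\[
-\zeta^\alpha\Phi'(\zeta)=k_*+\frac\alpha\zeta\int_0^{T_0}\Big(1-\frac s\zeta\Big)^{-1-\alpha}k(s)\d s
\]
extends holomorphically to the complement of $[0,T_0]$ in the Riemann sphere, with locally uniform bounds. By the two-constants theorem, it is at most $C\delta^{\theta_1}$ on $|\zeta|=T$. Its coefficient of $\zeta^{-j-1}$ is $\alpha\binom{j+\alpha}j\int_0^{T_0}s^jk\d s$, and the binomial coefficient is at least $1$. Thus $|\int_0^{T_0}s^jk\d s|\le CT^j\delta^{\theta_1}$. Sum the exponential series and add the integral over $(T_0,T)$.
\end{proof}

Let $S^1,S^2\in\mathcal S_\sigma$ satisfy \eqref{data} with $\delta$ small, and put
\[
L=\frac{\theta_1}{6T}|\log\delta|,\qquad W(p)=p^{1-\alpha}\widehat u(p),\qquad F_i(p)=p^{1-\alpha}\widehat\mu_i(p).
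\]
Then $|F_i(p)|\le C|p|$ for $\Re p\ge p_0$. By \eqref{uhat} and \eqref{split},
\begin{equation}\label{green}
\la W(p),(\cB+p^\alpha)\phi\ra=\la u_0,\phi\ra+\sum_iF_i(p)\ell_i(\phi),\qquad\phi\in\cD .
\end{equation}
For $\psi\in C_0^2(\omega_2)$, identity \eqref{weak} allows us to apply Lemma \ref{lem:memory} to $k=\la u,\psi\ra$ and $g=-\la u,\cB\psi\ra$, after normalization. A general $\psi\in\mathcal V$ is first mollified at the scale $\delta^{\theta_1/3}$. Using \eqref{apriori} for $t>T$, we get
\[
|\la\widehat u(p),\psi\ra|\le C\big(\delta^{\theta_1/3}e^{T|p|}+e^{-T\Re p}\big)\|\psi\|_{\mathcal V}.
\]
Since $\delta^{\theta_1/3}=e^{-2TL}$, it follows that
\begin{equation}\label{small}
|\la W(p),\psi\ra|\le C|p|e^{-T\Re p}\|\psi\|_{\mathcal V},\qquad\Re p\ge p_0,\quad|p|\le L .
\end{equation}

\begin{proposition}\label{p3}
There is a constant $\gamma_0\in(0,\alpha/2]$ such that, with $Z=L^{\gamma_0}$, there exist entire functions $D,H_i$ and holomorphic functions $G_i$ on $\{|z|<Z\}$ satisfying $D(0)=1$ and
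\begin{align}
|D(z)|\le Ce^{C|z|^{1/2}},\quad|H_i(z)|&\le C\|u_0\|_{H^{-1}}e^{C|z|^{1/2}},&&z\in\C,\label{DH}\\
|D(p^\alpha)F_i(p)-H_i(p^\alpha)|&\le Ce^{C|p|^{\alpha/2}-T\Re p},&&\Re p\ge p_0,\ |p|\le L,\label{DF}\\
|D(z)G_i(z)-H_i(z)|&\le Ce^{-cL},&&|z|<Z.\label{DG}
\end{align}
\end{proposition}
\begin{proof}
Take the families of Proposition \ref{p2} at a point $z_*$, and form the matrix $\mathsf M(z)=(\ell_j(\phi_i(z)))_{ij}$. Put $D^*=\det\mathsf M$ and $H^*=-(\operatorname{adj}\mathsf M)(\la u_0,\phi_i\ra)_i$. Then $D^*(z_*)=1$, and \eqref{green} gives
\begin{equation}\label{cramer}
D^*(p^\alpha)F(p)-H^*(p^\alpha)=\operatorname{adj}\mathsf M(p^\alpha)\,\big(\la W(p),\psi_i(p^\alpha)\ra\big)_i .
\end{equation}
By \eqref{small}, the bounds \eqref{DH} and \eqref{DF} hold for $D^*,H^*$ with an extra factor $\exp(C(1+|z_*|)^C)$. We let $D,H$ correspond to $z_*=0$. We choose $\gamma_0$ so that the extra factor is at most $e^{C\sqrt L}$ for $|z_*|\le Z$.

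For such $z_*$, consider the entire function
\[
DH_i^*-D^*H_i=D^*(DF_i-H_i)-D(D^*F_i-H_i^*).
\]
It is at most $Ce^{-cL}$ on the image of $\{|p-L/2|\le L/4\}$ under $p\mapsto p^\alpha$. This image contains a disk of radius $cL^\alpha$ centered at $(L/2)^\alpha$. On the concentric disk of radius $4L^\alpha$, the function is at most $e^{C\sqrt L}$. By the three-circle theorem, it is at most $Ce^{-cL}$ for $|z|\le L^\alpha$.

By Cauchy's estimate, there is a net of at most $e^{C\sqrt L}$ points $z_*$ for which $\frac14\le\sum_*|D^*|^2\le e^{C\sqrt L}$ on $|z|<Z$. The corona theorem \cite{Ro} states that if $\eta^2\le\sum|f_k|^2\le1$ on a disk, with $f_k$ holomorphic, then $\sum g_kf_k=1$ for some holomorphic $g_k$ with $\sum|g_k|^2\le C\eta^{-C}$; the constants are absolute. It provides $g^*$ with $\sum_*g^*D^*=1$ and $\sum_*|g^*|\le e^{C\sqrt L}$. Put $G_i=\sum_*g^*H_i^*$. Then $DG_i-H_i=\sum_*g^*(DH_i^*-D^*H_i)$, which gives \eqref{DG}.
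\end{proof}

We shall use two facts from function theory. Let $\beta_1=2/(4-\alpha)$, fix $\beta$ with $\frac12<\beta<\min(\beta_1,\frac1{2\alpha})$, and let $\Sigma=\{|\arg z|\le\alpha\pi/4\}$.

\smallskip\noindent\textbf{(F1) Division.} Let $D$ be entire with $D(0)=1$ and $|D(z)|\le Ce^{C|z|^{1/2}}$. Around every $z$ there is a circle of radius at most $c(1+|z|)^{-1/\alpha}$ on which $|D|\ge\exp(-C(1+|z|)^\beta)$. This follows from Cartan's estimate \cite[Chapter I, Theorem 11]{Le}: on $|\zeta|\le R$, outside disks whose radii sum to at most $4\eta R$, one has $\log|D|\ge-(2+\log\frac{3e}{2\eta})\max_{|\zeta|\le2eR}\log|D|$. By the maximum principle, we can therefore divide by $D$ at the cost of a factor $Ce^{C|z|^\beta}$. For $z=p^\alpha$ this factor is at most $Ce^{C|p|^{1/2}}$, and only values within distance $1$ of $p$ are used.

\smallskip\noindent\textbf{(F2) Phragm\'en--Lindel\"of.} Let $g$ be holomorphic on $|z|\le Z/2$, with $|g(z)|\le Ce^{C|z|^\beta}$ there and $|g(z)|\le C(1+|z|)^k$ on the part in $\Sigma$. Then $|g(z)|\le C'(1+|z|)^k$ for $|z|\le Z_1:=Z^{1-\beta/\beta_1}$, with $C'$ independent of large $Z$. Indeed, apply the two-constants theorem to $g(z)/(z-1)^k$ in the complementary circular sector. Its opening is $\pi/\beta_1$, so the harmonic measure of its arc is at most $C(|z|/Z)^{\beta_1}$.

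\subsection{The proof of Theorem \ref{t1}(i)}

By Proposition \ref{p3} and (F1), for $|z|\le Z/2$ we have
\begin{equation}\label{Gbound}
|G_i(z)|\le C\big(\|u_0\|_{H^{-1}}+e^{-cL}\big)e^{C|z|^\beta}.
\end{equation}
For $\Re p\ge p_0+1$ and $|p|^\alpha\le Z/2$, which implies $|p|\le\sqrt L$, we likewise have
\begin{equation}\label{FG}
|F_i(p)-G_i(p^\alpha)|\le Ce^{C|p|^{1/2}-T\Re p}.
\end{equation}

\noindent\textbf{Step 1:} We estimate $u_0$. Let $f\in C_0^\infty(\Omega_\eta)$ with $\|f\|_{C^2}\le1$, and write $z=p^\alpha$. We combine \eqref{uhat}, Lemma \ref{lem:off} and the identity $z(\cB+z)^{-1}f=f-(\cB+z)^{-1}\cB f$ to get
\[
|z^2\la W(p),f\ra-z\la u_0,f\ra|\le C+C|p||z|^2e^{-c\eta|z|^{1/2}}\le C\eta^{-C}.
\]
Let $(\phi,\psi)$ be the family for $f$ from Lemma \ref{lem:entire}, and set
\[
g(z)=z^2\Big(\la u_0,\phi(z)\ra+\sum_iG_i(z)\ell_i(\phi(z))\Big)-z\la u_0,f\ra .
\]
By \eqref{Gbound}, $|g(z)|\le Ce^{C|z|^\beta}$. By \eqref{green}, \eqref{small} and \eqref{FG}, the bracket differs from $\la W(p),f\ra$ by at most $Ce^{-c|p|}$ for large $z\in\Sigma$ with $|z|\le Z/2$. So $|g|\le C\eta^{-C}$ on this part of $\Sigma$, and by (F2) also on $|z|\le Z_1$. Hence
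\[
|\la u_0,f\ra|=|g'(0)|\le C\eta^{-C}/Z_1 .
\]
By truncation, mollification and Sobolev embedding, every $f$ in the unit ball of $H_0^1(\Omega)$ is within $C\eta^c$, in $L^2$, of some $f_\eta\in C_0^\infty(\Omega_\eta)$ with $\|f_\eta\|_{C^2}\le C\eta^{-C}$. Taking $\eta$ to be a small negative power of $L$, we obtain $\|u_0\|_{H^{-1}}\le CL^{-\gamma_1}$ for some $\gamma_1>0$.

\smallskip\noindent\textbf{Step 2:} We estimate the strengths. Let $k=\lceil1/\alpha\rceil$. By \eqref{FG} and (F2), $|G_i(z)|\le C(1+|z|)^k$ for $|z|\le Z_1$. So the Taylor coefficients of $G_i$ of order $j>k$ are at most $CZ_1^{k-j}$. Those of order $j\le k$ are at most $CL^{-\gamma_1}$, by \eqref{Gbound} and Step 1. Thus, for some $\gamma_2>0$,
\begin{equation}\label{Gsmall}
|G_i(z)|\le CL^{-\gamma_2}(1+|z|)^{k+1},\qquad|z|\le Z_1/2 .
\end{equation}
Let $\Lambda$ be a sufficiently small positive power of $L$. The convolution of $\mu_i$ with a Gaussian of width $1/\Lambda$ is
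\[
\mu_i^\Lambda(t)=\frac1{2\pi i}\int_{\Re p=p_0+1}e^{pt+p^2/\Lambda^2}p^{\alpha-1}F_i(p)\d p .
\]
Let $0\le t\le T-\Lambda^{-1/4}$. The part $|\Im p|>\Lambda^2$ of the integral is $O(e^{-\Lambda})$. On the rest, write $F_i=G_i+(F_i-G_i)$. By \eqref{Gsmall}, the first term contributes at most $C\Lambda^CL^{-\gamma_2}\le C/\Lambda$.

For the second term, we move the segment to $\Re p=\Lambda$ and use \eqref{FG}. On the two horizontal sides, the integrand is at most $Ce^{-\Lambda^2+C\Lambda}$. At $p=\Lambda+iy$ it is at most
\[
C\exp\big(-\Lambda^{3/4}-y^2/\Lambda^2+C|y|^{1/2}+C\Lambda^{1/2}\big)\le C\exp\big(-\Lambda^{3/4}+C\Lambda^{2/3}\big).
\]
Therefore $|\mu_i^\Lambda(t)|\le C/\Lambda$. The $L^2$ bound on $\mu_i$ gives $\|\mu_i^\Lambda\|_{L^1(T-\Lambda^{-1/4},T)}\le C\Lambda^{-1/8}$ and $\|\mu_i-\mu_i^\Lambda\|_{H^{-1}}\le C/\Lambda$. Altogether, $\|\mu_i\|_{H^{-1}(0,T)}\le CL^{-\gamma}$ for some $\gamma\in(0,\gamma_1]$.

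\smallskip\noindent\textbf{Step 3:} We conclude. An unpaired source gives $\|\mu_i\|_{H^{-1}}\ge\sigma$, which is impossible for small $\delta$. So all sources are paired and $N_1=N_2$, and we label them accordingly. The $\mu_i$ are then the functions $\lambda_k^1-\lambda_k^2$ and $|x_k^1-x_k^2|\lambda_k^1$. Since $\|\lambda_k^1\|_{H^{-1}}\ge\sigma$, assertion (i) follows.\qed

\subsection{The proof of Theorem \ref{t1}(ii) and (iii)}

The next lemma is the source of the modulus in (ii). We use the Carleman--Tsuji inequality \cite[Theorem III.67]{Ts} in the following form. Let $U$ be a bounded open set. Suppose that, for $s_1\le s\le s_2$, the circle $|\zeta|=s$ is not contained in $U$ and meets it in angular measure at most $\Theta(s)$, where $\Theta\ge\pi$. Then, at any $z\in U$ with $|z|\le s_1$, the harmonic measure of $\partial U\cap\{|\zeta|\ge s_2\}$ is at most
\begin{equation}\label{tsuji}
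C\exp\Big(-\pi\int_{s_1}^{s_2}\frac{\mathrm ds}{s\,\Theta(s)}\Big).
\end{equation}

\begin{lemma}\label{lem:rigid}
For each $C_0\ge1$ there exist $\kappa_0,L_0,C>0$ such that the following holds for $L\ge L_0$ and $1/\log L\le\kappa\le\kappa_0$. Let $H$ be entire, let $\Phi$ be holomorphic on $\Re p\ge p_0$, and put $\mathsf e(p)=\Phi(p)-H(p^\alpha)$. Suppose that
\begin{gather*}
\log|\Phi(p)|\le C_0|p|^{\alpha/2},\qquad\log|H(z)|\le\kappa L^\alpha\log L+C_0(1+|z|)^{1/2},\\
\log|\mathsf e(p)|\le-L/C_0\quad\text{for }|p-L/2|\le L/4 .
\end{gather*}
Then $\log|H(z)|\le C(1+|z|)^{1/2}+C\kappa|z|^{1/(2-\alpha)}$ for all $z\in\C$.
\end{lemma}
\begin{proof}
Set $m(R)=\max_{|z|\le R^\alpha}\log^+|H(z)|$, $n=\kappa L^\alpha$ and $P=L^{2-\alpha}$. Note that
\[
P^\tau=L^\alpha,\qquad P^{1+\tau}=L^2,\qquad P^{\alpha/2}/n\to0\quad(L\to\infty).
\]
We have to show that $m(R)\le CR^{\alpha/2}+C\kappa R^\tau$ for $R\ge1$.

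\smallskip\noindent\textbf{Step 1:} We record two inequalities. The function $m$ is nondecreasing and convex in $\log R$, and $m(L^2)\le Cn\log L$. For $1\le R_1\le P$ we have $\log(L^2/R_1)\ge\alpha\log L$. Using convexity for $R\le L^2$ and the hypothesis for $R\ge L^2$, we get
\begin{equation}\label{conv}
m(R)\le m(R_1)+Cn\log(R/R_1)+CR^{\alpha/2},\qquad R\ge R_1 .
\end{equation}

Next, suppose that $1+m(R)+R^{\alpha/2}\le M(R_1+R)^\tau$ for all $R>0$. Then $\log|\mathsf e(p)|-CM\Re(R_1+p)^\tau$ is subharmonic and nonpositive on $\Re p>p_0$, and it is at most $-L/C_0$ on $|p-L/2|\le L/4$. Compare it, outside this disk, with a multiple of the Green function $\log|(p+L/2-2p_0)/(p-L/2)|$. The Green function is bounded on the boundary of the disk, and it is at least $cL\Re p/(L^2+|p|^2)$ for $\Re p\ge2p_0$. Thus
\begin{equation}\label{twoc}
\log|\mathsf e(p)|\le CM(R_1+|p|)^\tau-\frac{c\Re p}{1+|p|^2/L^2},\qquad\Re p\ge2p_0 .
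\end{equation}
Wherever $|\mathsf e(p)|\le1$, we have $\log|H(p^\alpha)|\le C|p|^{\alpha/2}$.

\smallskip\noindent\textbf{Step 2:} We show that $m(P)\le n$. Otherwise, let $R_1\in[L,P]$ be minimal with $n_1:=m(R_1)\ge n$. Either $n_1=n$, or $R_1=L$ and $n_1\le Cn\log L$. In both cases $n_1R_1\le\kappa L^2$ for large $L$. By \eqref{conv}, we may use \eqref{twoc} with $M=Cn_1R_1^{-\tau}$. For $\Lambda\ge2$ and real $p\in[R_1,\Lambda R_1]$, it gives
\[
\log|\mathsf e(p)|\le n_1\big(C\Lambda^\tau-c/(\kappa\Lambda)\big)\le0,
\]
provided that $\kappa_0$ is small in terms of $\Lambda$. So $\log|H|\le C(\Lambda P)^{\alpha/2}$ on the segment $[R_1^\alpha,(\Lambda R_1)^\alpha]$. Apply \eqref{tsuji}, with $\Theta=2\pi$, to the disk $|z|<(\Lambda R_1)^\alpha$ slit along this segment. With \eqref{conv}, we obtain
\[
n_1\le C(\Lambda P)^{\alpha/2}+C\Lambda^{-\alpha/2}(1+\log\Lambda)\,n_1 .
\]
Fix $\Lambda$ so that the last term is at most $n_1/2$. This is a contradiction for large $L$.

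Since $n=\kappa P^\tau$, inequality \eqref{conv} with $R_1=P$ now gives the desired bound for $R\ge P$. In particular, $m(R)\le R^\tau$ for $R\ge P$, if $\kappa_0$ is small and $L_0$ is large.

\smallskip\noindent\textbf{Step 3:} We descend to bounded radii. Let $R_0$ be a large constant. Let $R_1\in[R_0,P]$ be minimal such that $m(R)\le R^\tau$ for all $R\ge R_1$. We may use \eqref{twoc} with $M=3$. It shows that $|\mathsf e(p)|\le1$ whenever $|p|\ge R_1$ and
\[
\cos(\arg p)\ge\eta(|p|),\qquad\eta(R):=C_1\big(R^{\tau-1}+(R/P)^{1+\tau}\big),
\]
where $C_1\ge2p_0$ does not depend on $R_0$. For $R_0$ large and $c_1$ small, $\eta\le\frac12$ on $[R_0,c_1P]$, and $\int_{R_0}^{c_1P}\eta(R)R^{-1}\d R\le C$. On the compact set
\[
K=\{p^\alpha:\ R_1\le|p|\le c_1P,\ \cos(\arg p)\ge\eta(|p|)\}
\]
we have $\log|H(z)|\le C|z|^{1/2}$. Let $U=\{|z|<(c_1P)^\alpha\}\setminus K$. For $R_1\le R\le c_1P$, the circle $|z|=R^\alpha$ meets $U$ in angular measure at most $(2-\alpha)\pi+C\eta(R)$.

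Let $R_1\le R\le R'\le c_1P$, and let $z\in U$ with $|z|\le R^\alpha$. By \eqref{tsuji}, the harmonic measure at $z$ of $\partial U\cap\{|\zeta|\ge R'^\alpha\}$ is at most $C(R/R')^\tau$. Summing over dyadic $R'$, and using $\tau>\alpha/2$ and Step 2, we find
\begin{equation}\label{final}
m(R)\le CR^{\alpha/2}+Cn(R/P)^\tau=CR^{\alpha/2}+C\kappa R^\tau .
\end{equation}
For $c_1P\le R\le P$, this follows directly from Step 2. So \eqref{final} holds for all $R\ge R_1$, with $C$ independent of $R_0$. If $R_1>R_0$, then $m(R_1)=R_1^\tau$ by minimality. This contradicts \eqref{final} when $R_0$ is large and $\kappa_0$ is small. Hence $R_1=R_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
Suppose that the assertion fails. Then there is a sequence of pairs of configurations, indexed by $j$, with $L_j\to\infty$ and
\[
K_j:=\log(1/h_j)\le\kappa_jL_j^\alpha\log L_j,\qquad1/\log L_j\le\kappa_j\to0 .
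\]
Choose a pair of sources at distance $h_j$, and let $\lambda_j$ be the strength of its member in $S^1$. One of the $\mu_i$ is then $h_j\lambda_j$. Let $D_j,H_j,G_j$ be the corresponding functions from Proposition \ref{p3}, and put
\[
\Phi_j(p)=D_j(p^\alpha)p^{1-\alpha}\widehat\lambda_j(p),\qquad\mathsf e_j(p)=\Phi_j(p)-H_j(p^\alpha)/h_j .
\]
By \eqref{DF},
\begin{equation}\label{ej}
\log|\mathsf e_j(p)|\le K_j+C|p|^{\alpha/2}-T\Re p,\qquad\Re p\ge p_0,\quad|p|\le L_j .
\end{equation}
Since $K_j=o(L_j)$, Lemma \ref{lem:rigid} applies to $\Phi_j$ and $H_j/h_j$. It gives
\begin{equation}\label{Hj}
\log|H_j(z)/h_j|\le C(1+|z|)^{1/2}+o(1)|z|^{1/(2-\alpha)}.
\end{equation}

Pass to a subsequence along which $\lambda_j\rightharpoonup\lambda$ in $L^2(0,T)$, and $D_j\to D$ and $H_j/h_j\to H$ locally uniformly. Then $D(0)=1$ and $|D(z)|+|H(z)|\le Ce^{C|z|^{1/2}}$. Also $\lambda_j\to\lambda$ in $H^{-1}(0,T)$, so $\lambda\notin\mathcal N$. By \eqref{DG}, $D_jG_j/h_j\to H$ locally uniformly. By (F1), a subsequence of $G_j/h_j$ converges to an entire function $G$ with $DG=H$ and $|G(z)|\le Ce^{C|z|^\beta}$.

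Consider the subharmonic function $\log|\mathsf e_j(p)|+T\Re p-C\Re p^\tau$ on the half-disk $\{\Re p>p_0,\ |p-p_0|<L_j/2\}$, with $C$ large. It is nonpositive on the diameter by \eqref{Hj}, and at most $K_j$ on the arc by \eqref{ej}. At a fixed point, the arc has harmonic measure $O(1/L_j)$. We let $j\to\infty$ and then divide by $D$ using (F1). With $\tau'=\max(\tau,\frac12)<1$, this gives
\begin{equation}\label{limit}
|p^{1-\alpha}\widehat\lambda(p)-G(p^\alpha)|\le Ce^{C|p|^{\tau'}-T\Re p},\qquad\Re p\ge p_0+1 .
\end{equation}
Thus $G$ is polynomially bounded on $\Sigma$. By (F2) with $Z\to\infty$, it is a polynomial, say $G(z)=\sum_{l\ge1}g_lz^{l-1}$. Hence, for every $T'<T$,
\[
\widehat\lambda(p)=\sum_lg_lp^{l\alpha-1}+O(e^{-T'p}),\qquad p\to+\infty .
\]
Since $\lambda\in L^2(0,T)$, we have $\widehat\lambda(p)=o(p^{-1/2})$. So $g_l=0$ whenever $l\alpha\ge\frac12$. By \eqref{lap}, $\lambda=\sum_lg_lt^{-l\alpha}/\Gamma(1-l\alpha)$ on $(0,T)$. This contradicts $\lambda\notin\mathcal N$.
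\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(iii)]
If the assertion fails, there is a sequence with $h_j>j(\delta_j^{1/j}+\|u_{0,j}\|_{H^{-1}})$, where $u_{0,j}$ is the difference of the initial conditions. Then $L_j\to\infty$ and $K_j=\log(1/h_j)=o(L_j)$. By \eqref{DH}, $|H_j(z)/h_j|\le Cj^{-1}e^{C|z|^{1/2}}$. So \eqref{Hj} holds without Lemma \ref{lem:rigid}, and $H=0$. The preceding argument gives \eqref{limit} with $G=0$, and hence $\lambda=0$. This contradicts $\|\lambda\|_{H^{-1}}\ge\sigma$.
\end{proof}

\subsection{The proof of Theorem \ref{t2}}

In this subsection $L$ is a large integer, and constants may depend on $x$. Let $\nu$ be either $\delta_x$ or $\delta_x-\delta_{x'}$, with $x'$ in a small fixed ball around $x$. For $s\in\R$, let $Y_s=t_+^{-s}/\Gamma(1-s)$ be the distribution with Laplace transform $p^{s-1}$, so that $Y_s'=Y_{s+1}$. For $j\ge0$ and $t>0$, set
\[
U_j(t)=\frac1{2\pi i}\int_{\mathcal C}e^{pt}p^{\alpha(j+1)-1}\Res(p^\alpha)\nu\d p=(Y_{\alpha(j+1)}*\cE\nu)(t).
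\]
We show that the first $U_j$ can be cancelled by an initial condition, and that every $U_j$ can be imitated by a Lipschitz strength.

\begin{lemma}\label{lem:cloak}
Let $Q(z)=\sum_{j<n}a_jz^j$ be real, with $|a_j|\le C$ and $1\le n\le L/\log^2L$. For large $L$ there is a real $v\in H^1_0(\Omega)$ such that
\[
\|v\|_{H^1_0}\le L^{Cn}\|\nu\|_{\cD'},\qquad\sup_{T_0\le t\le T}\Big\|\sum_{j<n}a_jU_j(t)-\mathcal F(t)v\Big\|_{L^r(\omega)}\le e^{-L}.
\]
If $Q=1$, $n=1$ and $\nu=\delta_x$, then also $\|v\|_{H^{-1}}\ge c$.
\end{lemma}
\begin{proof}
Let
\[
\Theta(\zeta)=\Big(1-\Big(\frac\zeta{\zeta-2L^4}\Big)^L\Big)^{n+k_0+1}.
\]
For $\Re\zeta\le L^4$ we have $|\zeta|\le|\zeta-2L^4|$. So the bracket is at most $\min(2,4L^5/(1+|\zeta|))$, and $|Q\Theta(\zeta)|\le L^{Cn}(1+|\zeta|)^{-k_0-2}$. For $0\le l\le k_0$, define
\[
v_l=\frac1{2\pi i}\int_{\Re\zeta=L^4}(z_0-\zeta)^lQ(\zeta)\Theta(\zeta)\Res(\zeta)\nu\d\zeta,\qquad v=v_0 .
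\]
For $z_0\le\Re z<L^4$, the resolvent identity and Cauchy's formula in the left half-plane give
\begin{equation}\label{Rv}
\Res(z)v=Q(z)\Theta(z)\Res(z)\nu-\frac1{2\pi i}\int_{\Re\zeta=L^4}\frac{Q(\zeta)\Theta(\zeta)}{\zeta-z}\Res(\zeta)\nu\d\zeta .
\end{equation}
The same computation shows that $\Res(z_0)v_l=v_{l-1}$. So $v=\Res(z_0)^{k_0}v_{k_0}$, which gives the $H^1_0$ bound.

With $z=p^\alpha$, the function to be estimated on $\omega$ is
\[
\frac1{2\pi i}\int_{\mathcal C}e^{pt}p^{\alpha-1}\Res(z)\big(Q(z)\nu-v\big)\d p .
\]
For $|p|\le L^2$ we have $|1-\Theta(z)|\le CL^{1-2L}$. On the line $\Re\zeta=L^4$, Lemma \ref{lem:off} gives $\|\Res(\zeta)\nu\|_{L^r(\omega)}\le Ce^{-cL^2}$. By \eqref{Rv}, the part $|p|\le L^2$ therefore contributes at most $L^{Cn-L}$. For $|p|\ge L^2$ we have $|e^{pt}|\le Ce^{-c|p|}$, so this part contributes at most $L^{Cn}e^{-cL^2}$. The sum is at most $e^{-L}$.

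Finally, let $Q=1$, $n=1$ and $\nu=\delta_x$. At $z=z_0$, the integral in \eqref{Rv} is $O(L^{-2})$ in $L^r(\Omega)$. So $\Res(z_0)v\to\Res(z_0)\delta_x\ne0$ as $L\to\infty$. Since $\|v\|_{\cD'}\le C\|v\|_{H^{-1}}$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $j\ge0$, $k=\lceil\alpha(j+1)\rceil$ and $b_j=C^kL^4(L^{2k}/k!+k!)$. There is a real Lipschitz function $y_j$, with $y_j(0)=0$ and $y_j=Y_{\alpha(j+1)}$ on $[T_0,T]$, such that
\[
\|y_j\|_{W^{1,\infty}(0,T)}\le b_j,\qquad\sup_{T_0\le t\le T}\|U_j(t)-(y_j*\cE\nu)(t)\|_{L^r}\le2^{-L}b_j .
\]
\end{lemma}
\begin{proof}
Choose $T_1\in(0,T_0)$ such that $\cE(t-\zeta)\nu$ is holomorphic and bounded for $|\zeta|\le4T_1$, uniformly in $t\in[T_0,T]$. Let $\chi_0$ be smooth, equal to $1$ for $t\le t_1:=T_1/2$ and to $0$ for $t\ge T_1$. Write $s=\alpha(j+1)$. Integration by parts gives
\[
(\chi_0Y_s)(g)=(-1)^k\int_0^{t_1}Y_{s-k}g^{(k)}\d t+\sum_{i<k}(-1)^iY_{s-1-i}(t_1)g^{(i)}(t_1)+\int_{t_1}^{T_1}\chi_0Y_sg\d t .
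\]
By the reflection formula for $\Gamma$, it follows that
\begin{equation}\label{Yb}
|(\chi_0Y_s)(g)|\le C^k\max_{0\le i\le k}(k-i)!\,\|g^{(i)}\|_{C[0,T_1]},\qquad\|Y_s\|_{C^1[t_1,T]}\le C^kk! .
\end{equation}
For polynomials $f$ of degree at most $L+1$, the Markov brothers' inequality gives $\|f^{(i)}\|_{C[0,T_1]}\le(CL^2)^i\|f\|_{C[0,T_1]}/i!$. Hence
\[
|(\chi_0Y_s)(f'')|\le C^kL^4k!\max_{i\le k}\frac{L^{2i}}{i!^2}\,\|f\|_{C[0,T_1]}\le C^kL^4\Big(\frac{L^{2k}}{k!}+k!\Big)\|f\|_{C[0,T_1]} .
\]
Here we used that the maximum is attained at $i=k$ if $k\le L$, and is at most $e^{2k}$ otherwise.

By the Hahn--Banach theorem, the functional $f\mapsto(\chi_0Y_s)(f'')$ is represented by a real measure $\mathfrak m$ on $[0,T_1]$ whose total variation obeys the same bound. This measure annihilates affine functions. So $w(t)=\int(t-t')_+\d\mathfrak m(t')$ is Lipschitz and supported in $[0,T_1]$, and $\chi_0Y_s-w$ annihilates all polynomials of degree less than $L$.

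Set $y_j=w+(1-\chi_0)Y_s$. For $t\in[T_0,T]$,
\[
U_j(t)-(y_j*\cE\nu)(t)=(\chi_0Y_s-w)\big(\cE(t-\cdot)\nu\big).
\]
We may subtract from $\cE(t-\cdot)\nu$ its Taylor polynomial of degree $L-1$ at $0$. The remainder is at most $C2^{-L}$ on $|\zeta|\le2T_1$, so its $i$th derivative is at most $C^{i+1}i!\,2^{-L}$ on $[0,T_1]$. Now apply \eqref{Yb} and the bound on $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We take $L=\lceil2|\log\delta|\rceil$, so that $C2^{-L}\le\delta$ for small $\delta$.

\smallskip\noindent\textbf{Step 1:} We construct a reference strength. Let $E_{2-\alpha}$ be the Mittag-Leffler function, and set
\[
H_*(z)=\Big(\frac{1-E_{2-\alpha}(-z)}z\Big)^{\lceil3/\alpha\rceil}=\sum_{j\ge0}a_jz^j .
\]
By \cite[Theorems 1.3--1.6]{Po}, $|E_{2-\alpha}(\zeta)|\le C+C\exp(\Re\zeta^{1/(2-\alpha)})$ for $|\arg\zeta|\le(2-\alpha)\pi/2$, and $E_{2-\alpha}$ is bounded elsewhere. For $\zeta=-p^\alpha$ with $\frac\pi2\le|\arg p|\le\vartheta$, we have $\Re\zeta^{1/(2-\alpha)}=|p|^\tau\sin(\tau(|\arg p|-\frac\pi2))$. Consequently, for $j\ge1$, $|p|\ge1$ and $|\arg p|\le\vartheta$,
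\begin{equation}\label{Hstar}
|a_j|\le C^jj^{-(2-\alpha)j},\qquad|H_*(p^\alpha)|\le C|p|^{-3}\exp\big(C|p|^{\tau-1}\max(0,-\Re p)\big).
\end{equation}
So $p^{\alpha-1}H_*(p^\alpha)$ is the Laplace transform of a real function $\lambda_*\in C^1[0,\infty)$ with $\lambda_*(0)=0$. Since $\tau<1$, the inversion contour can be moved to $\mathcal C$ for $t>0$. Thus $\lambda_*$ is analytic on $(0,\infty)$. It is not identically zero, so it is nonzero on $(0,T)$, and being bounded it does not belong to $\mathcal N$.

On $\mathcal C$ we may integrate term by term, because $\sum_j|a_j||p|^{\alpha j}\le Ce^{C|p|^\tau}$. This gives
\begin{equation}\label{series}
\lambda_**\cE\nu=\sum_{j\ge0}a_jU_j,\qquad t>0 .
\end{equation}

\noindent\textbf{Step 2:} We prove (i). By \eqref{Hstar} and Stirling's formula,
\[
|a_j|b_j\le L^8\big(CL^{2\alpha}j^{-2}\big)^j+L^4\big(Cj^{2\alpha-2}\big)^j,\qquad j\ge1 .
\]
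Take $n=\lceil C_2L^\alpha\rceil$ with $C_2$ large. Then $\sum_{j\ge n}|a_j|b_j\le CL^82^{-n}\to0$. Hence $\lambda=\lambda_*-\sum_{j\ge n}a_jy_j$ tends to $\lambda_*$ in $W^{1,\infty}(0,T)$.

Let $\nu=\delta_x-\delta_{x'}$ with $|x-x'|=L^{-C_3n}$, and let $v$ be given by Lemma \ref{lem:cloak} for $Q=\sum_{j<n}a_jz^j$. Since $\|\nu\|_{\cD'}\le C|x-x'|$, we have $\|v\|_{H_0^1}\le1$ if $C_3$ is large. The configurations $S^1=(-v,(x,\lambda))$ and $S^2=(0,(x',\lambda))$ belong to a fixed class $\mathcal S_\sigma^*$. By \eqref{series},
\[
u_1-u_2=\Big(\sum_{j<n}a_jU_j-\mathcal Fv\Big)+\sum_{j\ge n}a_j(U_j-y_j*\cE\nu).
\]
Lemmas \ref{lem:cloak} and \ref{lem:mom} now give \eqref{data}. Moreover $|x-x'|\ge\exp(-CL^\alpha\log L)$, which proves (i).

\smallskip\noindent\textbf{Step 3:} We prove (ii) and (iii). For (ii), take $\nu=\delta_x$, $Q=1$ and $n=1$. Then $\|v\|_{H^1_0}+\|y_0\|_{W^{1,\infty}}\le L^C$. Also $\|v\|_{H^{-1}}\ge c$, and $\|y_0\|_{H^{-1}}\ge c$ because $y_0=Y_\alpha$ on $[T_0,T]$. With $\eta=L^{-C-1}$, the configurations $(-\eta v,(x,\lambda_*+\eta y_0))$ and $(0,(x,\lambda_*))$ have the required properties, by the same two lemmas.

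For (iii), write $\lambda=\sum_{j<n}a_jY_{\alpha(j+1)}$ with $n$ fixed. Apply Lemma \ref{lem:cloak} with $\nu=\delta_x-\delta_{x'}$ and $|x-x'|=L^{-C}$, and take the configurations $(-v,(x,\lambda))$ and $(0,(x',\lambda))$.
\end{proof}

\subsection{The proof of Theorem \ref{t3}}

\begin{proof}[Proof of {\rm(i)}]
Write $\alpha=m/k$ with integers $m<k$. Take the families of Proposition \ref{p2} at $z_*=0$. Multiply each $\phi_i$ by $1-\chi_1$, where $\chi_1\in C_0^\infty(\omega_2)$ equals $1$ near $\overline{\omega_1}$. This does not change $\mathsf M$, and by interior regularity the new $\psi_i$ lie in $C_0^\infty(\omega_2)$. Let $\lambda$ be the strength in $S^1$ of a pair at distance $h>0$. Since $u_0=0$, formula \eqref{cramer} becomes
\[
h\,D(p^\alpha)\widehat\lambda(p)=\sum_{j\ge0}p^{\alpha j}\la\widehat u(p),\Psi_j\ra,\qquad\Psi_j\in C_0^\infty(\omega_2),\quad\|\Psi_j\|_{C^{2k}}\le C^{j+1}j^{-2j}.
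\]
For $\psi\in C_0^\infty(\omega_2)$, \eqref{uhat} gives $p^\alpha\la\widehat u,\psi\ra=-\la\widehat u,\cB\psi\ra$. Grouping the indices modulo $k$, we get, for $l=0,1$,
\[
h\,p^{l\alpha}D(p^\alpha)\widehat\lambda(p)=\sum_{j\ge0}p^{mj}\la\widehat u(p),\Xi_{l,j}\ra,\qquad\Xi_{l,j}=\sum_{i<k}(-\cB)^{i+l}\Psi_{kj+i},
\]
where $\|\Xi_{l,j}\|_{L^\infty}\le C^{j+1}j^{-2kj}$.

Let $g(t)=\exp(-t^{-1}-(\epsilon/2-t)^{-1})$ on $(0,\epsilon/2)$, and $g=0$ elsewhere. Then $|g^{(j)}|\le C^{j+1}j^{2j}$, and $|\widehat g(p)|\le Ce^{-c|p|^{1/2}}$ for $\Re p\ge0$. Define continuous functions $w$ and $w_l$ by
\[
\widehat w(p)=D(p^\alpha)\widehat g(p),\qquad\widehat w_l(p)=p^{l\alpha}\widehat w(p)\widehat\lambda(p).
\]
Then $hw_l=\sum_jg^{(mj)}*\la u,\Xi_{l,j}\ra$. For $T-\epsilon/2\le t\le T$, only the observed values of $u$ enter this formula. Therefore
\[
h|w_l(t)|\le\delta\sum_jC^{j+1}j^{2(m-k)j}\le C\delta .
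\]

Suppose that $h/\delta\to\infty$ along a sequence. Pass to a subsequence along which the $D$ converge locally uniformly and the $\lambda$ converge weakly, and keep the same letters for the limits. Then $D(0)=1$ and $\lambda\ne0$. Moreover $w_0=I^\alpha w_1$, and $w_0=w_1=0$ on $(T-\epsilon/2,T)$. Lemma \ref{lem:memory}, with $\delta\to0$, gives $w*\lambda=w_0=0$ on $(0,T)$.

On the other hand, $\widehat g(p)\ge c_\eta e^{-\eta p}$ for every $\eta>0$ and real $p\ge0$. By (F1), $|D(p^\alpha)|\ge e^{-Cp^{1/2}}$ along a real sequence $p\to\infty$. So $\widehat w$ does not decay exponentially, and $0\in\operatorname{supp}w$. Titchmarsh's convolution theorem now forces $\lambda=0$ on $(0,T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We claim that the functions $\mu*\cE\delta_x$, $\mu\in C_0^\infty(0,T)$, are dense in $L^1(\omega\times(T_0,T))$. Let $g\in L^\infty(\omega\times(T_0,T))$ annihilate them. Extend $g$ by zero and set $f(t)=g(T-t)$, which is supported in $[0,\epsilon]$. Then $\int_0^t\la\cE(t-s)\delta_x,f(s)\ra\d s$ vanishes on $(0,T)$. It is analytic for $t>\epsilon$, so it vanishes for all $t>0$. Hence
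\[
[(\cB+p^\alpha)^{-1}\widehat f(p)](x)=0,\qquad\Re p\ge p_0 .
\]
The function $\widehat f$ is entire and the resolvent is meromorphic, so this identity continues around $p=0$. For fixed $p\ge p_0$, the meromorphic function $z\mapsto[(\cB+z)^{-1}\widehat f(p)](x)$ thus vanishes at infinitely many of the points $p^\alpha e^{2\pi ij\alpha}$, $j\in\mathbb Z$. These points are distinct because $\alpha$ is irrational, so the function vanishes identically. Its residues are $\la\widehat f(p),e_n\ra e_n(x)$, where the $e_n$ are the normalized eigenfunctions. Since $e_n(x)\ne0$, we get $\widehat f(p)=0$. So $g=0$, and the claim follows.

The map $y\mapsto\delta_y\in\cD'$ is $C^1$, and $\widehat\lambda$ decays rapidly on vertical lines. Hence $y\mapsto\lambda*\cE\delta_y\in L^1(\Omega\times(0,T))$ is $C^1$. Let $V$ be its derivative at $x$ in a unit direction $e$. Choose $\mu_j\in C_0^\infty(0,T)$ with $\|V-\mu_j*\cE\delta_x\|_{L^1(\omega\times(T_0,T))}\le1/j$. For fixed $j$, the solutions for the sources $(x+se,\lambda-s\mu_j)$ and $(x,\lambda)$ differ by
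\[
s(V-\mu_j*\cE\delta_x)+o(s),\qquad s\to0 .
\]
Taking $s=s_j>0$ small enough gives the required sequence.
\end{proof}

\section{Conclusion}

We have shown that a posteriori internal data determine point sources, their strengths and the initial condition in a conditionally stable way. For the locations we identified the optimal modulus of continuity and the exceptional strengths. For a known initial condition, we found that Lipschitz stability depends on whether the order is rational. Two questions remain. The logarithmic form of Theorem \ref{t1}(i) is necessary, but we do not determine the best exponent $\gamma$, nor the best exponent $\theta$ for irrational orders. In addition, the constants in Theorem \ref{t1}(ii), (iii) and Theorem \ref{t3}(i) come from compactness arguments and are not explicit.

\end{document}
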